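\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\imi}{\mathsf{i}}
\newcommand{\gauss}[1]{\langle #1\rangle}
\newcommand{\fourier}[2]{\langle #1;#2\rangle}
\newcommand{\dd}{\operatorname{d}\!}
\newcommand{\w}{\operatorname{w}}
\newcommand{\mfun}{\operatorname{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}

\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\title{The Yang--Baxter relation and Poisson summation}
\author{Claude}
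\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kashaev's theorem that a quantum dilogarithm over a self-dual LCA group $A$, together with a subgroup $B=B^\perp$, determines a solution of the Yang--Baxter relation of IRF-type with gauge symmetry. A single use of the five term relation produces a commuting family of operators, and the operator Yang--Baxter relation amounts to reordering three of its members. The IRF relation is then the Poisson formula over $B\times B$ for one integral kernel.
\end{abstract}
\maketitle

\section{Introduction}
Faddeev's quantum dilogarithm $\Phi_{\mathsf b}$ \cite{F95} supplies the Boltzmann weights of several integrable lattice models with continuous spins, among them the Faddeev--Volkov model \cite{VF95,BMS07}. Andersen and Kashaev \cite{AK14} turned two of its properties, the inversion relation and the five term relation, into axioms for a function $\phi$ on any self-dual locally compact Abelian (LCA) group $A$.

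In \cite{K16}, Kashaev proved that the Faddeev--Volkov weight built from any such $\phi$ satisfies the operator Yang--Baxter relation. From this he derived his main result: the Weil transform of the weight along a subgroup $B=B^\perp$, multiplied by a bi-character, is quasi $B$-invariant and solves the Yang--Baxter relation of interaction-round-a-face (IRF) type. These results are Propositions~2--4 of \cite{K16}. We prove them here under the same numbers and in the same generality.

The proof has two steps. First, the operators $\bT_\lambda=\phi(\bq+\lambda)\phi(\bp+\lambda)$ commute with each other, and the operator Yang--Baxter relation is a rewriting of the equality
\begin{equation}
\bT_\mu\bT_\nu^{-1}\bT_\lambda=\bT_\lambda\bT_\nu^{-1}\bT_\mu .
\end{equation}
This uses the five term relation once, where \cite{K16} uses it six times. Second, the kernels of the two sides of the operator relation are Fourier transforms of one another. One side of the IRF relation is the Weil transform of one of these kernels, and the Poisson formula takes care of the other side. This replaces the four successive transformations of both sides in \cite{K16}. It also gives a precise meaning to the integrals of products of distributions in the IRF relation, which are handled formally there.

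\subsection{Earlier work}
The proof in \cite{K16} is the only one known to us for a general group $A$, but the ideas used below have predecessors. For $\phi=\Phi_{\mathsf b}$, the commutativity of the $\bT_\lambda$ is, up to a canonical change of variables, contained in Lemma~4.5 of Schrader and Shapiro \cite{SS18}, and our proof of Proposition~\ref{p1} is their argument carried over to $A$. For $\Phi_{\mathsf b}$ it also follows from the Sch\"utzenberger identity in the form given by Volkov \cite{V05}, which is not among the axioms for a general $A$. The operator approach to the Yang--Baxter relation through identities of this kind is due to Faddeev and Volkov \cite{FV93,VF95,V05}, and Isaev \cite[Section~3.1]{I08} observed that the star-triangle relation for power functions expresses the commutativity of a family of operators. We therefore claim no novelty for the first step when $A=\R$. The second step rests on the classical fact that the Weil transformation turns the Fourier transformation into an exchange of variables, see \cite{W64,Z67}.

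Section~\ref{sec2} contains the definitions and the first step. The second step, and with it the main result, is in Section~\ref{sec3}. Section~\ref{sec4}, which is not needed for the proof, illustrates our reading of the IRF relation in two examples.

\section{The operator Yang--Baxter relation}\label{sec2}
We use the setting of \cite{K16}. Functions are assumed to be measurable, and characters and bi-characters to be continuous. Let $\T$ be the group of complex numbers of modulus one. Let $A$ be an LCA group with a \emph{Gaussian exponential}, that is, an even function $\gauss{\cdot}\colon A\to\T$ such that
\begin{equation}\label{gauss}
\fourier{x}{y}\equiv\frac{\gauss{x+y}}{\gauss{x}\gauss{y}}
\end{equation}
is a bi-character identifying $A$ with its Pontryagin dual. The Haar measure is normalized so that the Fourier operator
\begin{equation}
(\bF\psi)(x)\equiv\int_A\fourier{x}{y}\psi(y)\dd y
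\end{equation}
is unitary in $L^2(A)$. For a bounded function $g$ on $A$, we write $g(\bq)$ for the operator of multiplication by $g$, and we set
\begin{equation}
g(\bp)\equiv\bF g(\bq)\bF^*,\qquad g(\bp+\bq)\equiv\gauss{\bq}^*g(\bp)\gauss{\bq}.
\end{equation}
In particular, let $\bU_x\equiv\fourier{\bp}{x}$ and $\bV_x\equiv\fourier{\bq}{x}$. Since $(\bU_x\psi)(s)=\psi(s+x)$ and $\bV_x=\bF\bU_{-x}\bF^*$, we have the shift rules
\begin{equation}\label{shift}
\bU_x\,g(\bq)=g(\bq+x)\bU_x,\qquad g(\bp)\bV_x=\bV_x\,g(\bp+x).
\end{equation}
A special case is $\bU_x\bV_y=\fourier{x}{y}\bV_y\bU_x$.

\begin{definition}[\cite{AK14,K16}]
A function $\phi\colon A\to\T$ is called a \emph{quantum dilogarithm over $A$} if it obeys the inversion relation $\phi(x)\phi(-x)=\phi(0)^2\gauss{x}$ and the five term relation
\begin{equation}\label{five}
\phi(\bp)\phi(\bq)=\phi(\bq)\phi(\bp+\bq)\phi(\bp).
\end{equation}
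\end{definition}

We fix such a function and introduce the unitary operators
\begin{equation}
\bP_\lambda\equiv\phi(\bp+\lambda),\qquad \bQ_\lambda\equiv\phi(\bq+\lambda),\qquad \bT_\lambda\equiv\bQ_\lambda\bP_\lambda,\qquad \lambda\in A.
\end{equation}
The $\bP_\lambda$ commute among themselves, and so do the $\bQ_\lambda$.

\begin{proposition}\label{p1}
For all $\lambda,\mu\in A$, one has $\bT_\lambda\bT_\mu=\bT_\mu\bT_\lambda$.
\end{proposition}
\begin{proof}
Put $\bS_\lambda\equiv\gauss{\bq}^*\bP_\lambda\gauss{\bq}$. Conjugating \eqref{five} by $\bV_\lambda^*$ gives $\bP_\lambda\bQ_0=\bQ_0\bS_\lambda\bP_\lambda$. Conjugation by $\bU_\mu$ fixes $\bP_\lambda$, sends $\bQ_0$ to $\bQ_\mu$, and sends $\gauss{\bq}$ to $\gauss{\bq+\mu}=\gauss{\mu}\bV_\mu\gauss{\bq}$, hence $\bS_\lambda$ to $\bS_{\lambda+\mu}$. Thus $\bP_\lambda\bQ_\mu=\bQ_\mu\bS_{\lambda+\mu}\bP_\lambda$, and
\begin{equation}
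\bT_\lambda\bT_\mu=\bQ_\lambda\bQ_\mu\,\bS_{\lambda+\mu}\,\bP_\lambda\bP_\mu
\end{equation}
is symmetric in $\lambda$ and $\mu$.
\end{proof}

\subsection{The Faddeev--Volkov weight over $A$}
The weight function of \cite{K16}, with spectral parameter $x\in A$, is
\begin{equation}\label{weight}
\w_x(s)\equiv\frac{\phi(s-x)}{\phi(s+x)}\fourier{s}{x}.
\end{equation}

\begin{proposition}\label{p2}
For all $x,y\in A$, one has
\begin{equation}\label{ybe}
\w_x(\bp)\w_{x+y}(\bq)\w_y(\bp)=\w_y(\bq)\w_{x+y}(\bp)\w_x(\bq).
\end{equation}
\end{proposition}
\begin{proof}
Put $z=x+y$ and $(\lambda,\mu,\nu)=(-y,y,x+z)$. Using \eqref{shift}, we move every $\bV$ to the left and every $\bU$ to the right. The two sides of \eqref{ybe} become
\begin{align}
\frac{\bP_{-x}}{\bP_x}\bU_x\,\frac{\bQ_{-z}}{\bQ_z}\bV_z\,\frac{\bP_{-y}}{\bP_y}\bU_y
&=\fourier{x}{z}\bV_z\left(\frac{\bP_\mu}{\bP_\nu}\,\frac{\bQ_\lambda}{\bQ_\nu}\,\frac{\bP_\lambda}{\bP_\mu}\right)\bU_z,\\
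\frac{\bQ_{-y}}{\bQ_y}\bV_y\,\frac{\bP_{-z}}{\bP_z}\bU_z\,\frac{\bQ_{-x}}{\bQ_x}\bV_x
&=\fourier{x}{z}\bV_z\left(\frac{\bQ_\lambda}{\bQ_\mu}\,\frac{\bP_\lambda}{\bP_\nu}\,\frac{\bQ_\mu}{\bQ_\nu}\right)\bU_z.
\end{align}
Multiplied by $\bQ_\mu$ on the left and by $\bP_\mu$ on the right, the two brackets turn into $\bT_\mu\bT_\nu^{-1}\bT_\lambda$ and $\bT_\lambda\bT_\nu^{-1}\bT_\mu$. These are equal by Proposition~\ref{p1}.
\end{proof}

\section{The IRF form of the Yang--Baxter relation}\label{sec3}
Let $B$ be a closed subgroup of $A$ that equals its annihilator $B^\perp$ with respect to \eqref{gauss}. We choose a Haar measure on $B$ and give $A/B$ the quotient measure, so that $\int_A=\int_{A/B}\int_B$. We write $\cS$ for the space of Schwartz--Bruhat functions and $\cS'$ for the space of tempered distributions, with the weak topology. The following standard facts are all that we need, see \cite{B61,W64}.
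\begin{enumerate}
\item[(a)] Schwartz--Bruhat functions are integrable, and they approximate uniformly any continuous function of compact support. Their class is preserved by tensor products, translations, group automorphisms, restriction to closed subgroups, partial Fourier transformations, and multiplication by characters and bi-characters.
\item[(b)] A bounded operator in $L^2(A)$ has a kernel in $\cS'(A^2)$, which determines it. If uniformly bounded operators converge strongly, then their kernels converge, because test functions on $A^2$ are kernels of trace class operators.
\item[(c)] For $\theta\in\cS(A^2)$, the Poisson formula holds:
\begin{equation}\label{poisson}
\int_{B^2}\hat\theta=\int_{B^2}\theta,\qquad\text{where}\quad
\hat\theta(u,q)\equiv\int_{A^2}\theta(s,t)\frac{\fourier{u}{t}}{\fourier{q}{s}}\dd(s,t).
\end{equation}
No normalizing factor appears, since $\theta\mapsto\hat\theta$ is an involution.
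\end{enumerate}

\subsection{The Weil transformation}
The \emph{Weil transform} of $g\in\cS(A)$ is the function
\begin{equation}\label{weil}
\check g(s,t)\equiv\int_B g(s+b)\fourier{t}{b}\dd b.
\end{equation}
It is obtained by tensoring $g$ with the Haar measure of $B$, making a linear change of variables, and taking a partial Fourier transform. Each of these operations is continuous and injective on tempered distributions. Thus \eqref{weil} extends to a continuous injection $\cS'(A)\to\cS'(A^2)$. Directly from the definition,
\begin{equation}\label{quasi}
\check g(s,t+b)=\check g(s,t),\qquad \check g(s+b,t)=\fourier{-b}{t}\check g(s,t),\qquad\forall b\in B.
\end{equation}

The Weil transform of a bounded function, such as $\w_x$, is in general only a distribution, so an integral of a product of three such transforms needs a definition. A \emph{regularization} of a bounded function $g$ is a uniformly bounded net in $\cS(A)$ converging to $g$ in $L^2$ on every compact set. Regularizations exist by Lusin's theorem and (a). Each side of \eqref{wybe} and of \eqref{irf} below is defined by regularizing the three weights and taking the limit in $\cS'(A^4)$, with respect to the variables $u,q,v,p$. It is part of the assertions that these limits exist and do not depend on the regularizations.

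\begin{proposition}\label{p3}
For any bounded functions $f,g,h$ on $A$, the operator relation
\begin{equation}\label{fgh}
f(\bp)g(\bq)h(\bp)=h(\bq)g(\bp)f(\bq)
\end{equation}
holds if and only if
\begin{multline}\label{wybe}
\fourier{u}{p}\int_{A/B}\fourier{v-p}{t}\check f(p,u-t)\check g(t,v-p)\check h(v,t-q)\dd t\\
=\fourier{v}{q}\int_{A/B}\fourier{u-q}{s}\check h(u,s-p)\check g(s,u-q)\check f(q,v-s)\dd s.
\end{multline}
\end{proposition}
\begin{proof}
For $k\in\cS'(A^2)$, put
\begin{equation}\label{Z}
(Zk)(u,q,v,p)\equiv\int_{B^2}k(u+b,q+c)\frac{\fourier{v}{q+c}}{\fourier{p}{b}}\dd(b,c).
\end{equation}
This is the Weil transform of $k$ along $B^2$, taken at $((u,q),(-p,v))$ and multiplied by $\fourier{v}{q}$. Hence $Z\colon\cS'(A^2)\to\cS'(A^4)$ is continuous and injective. We claim that \emph{$Z$ maps the kernel of each side of \eqref{fgh} to the corresponding side of \eqref{wybe}}. The proposition then follows from injectivity.

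It suffices to prove the claim for $f,g,h\in\cS(A)$. Indeed, if $g_n$ is a regularization of $g$, then $g_n(\bq)\to g(\bq)$ and $g_n(\bp)\to g(\bp)$ strongly, with uniformly bounded norms. The same is then true for the triple products in \eqref{fgh}, and we pass to the limit by (b) and the continuity of $Z$.

So let $f,g,h\in\cS(A)$. The kernel of the right hand side of \eqref{fgh} is
\begin{equation}\label{k}
k(u,q)=h(u)f(q)\int_A\fourier{u-q}{s}g(s)\dd s,
\end{equation}
and $k\in\cS(A^2)$ by (a). Substituting \eqref{k} into \eqref{Z} gives an absolutely convergent integral, in which we integrate over $b$ and $c$ first:
\begin{equation}
(Zk)(u,q,v,p)=\fourier{v}{q}\int_A\fourier{u-q}{s}\check h(u,s-p)\,g(s)\,\check f(q,v-s)\dd s.
\end{equation}
The factors $\check h$ and $\check f$ are $B$-invariant in $s$, so integration over a coset $s+B$ replaces $g(s)$ by $\check g(s,u-q)$. Thus $Zk$ is the right hand side of \eqref{wybe}.

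The left hand side of \eqref{fgh} is $\bF\bigl(f(\bq)\bF^*g(\bq)\bF h(\bq)\bigr)\bF^*$. The operator in brackets has the kernel $(t,s)\mapsto k(s,t)$, so the whole product has the kernel $\hat k$. We apply the Poisson formula \eqref{poisson} to the pair
\begin{equation}
\theta(s,t)=k(v+s,p+t)\frac{\fourier{u}{p+t}}{\fourier{q}{s}},\qquad
\hat\theta(b,c)=\hat k(u+b,q+c)\frac{\fourier{v}{q+c}}{\fourier{p}{b}},
\end{equation}
and obtain
\begin{equation}
(Z\hat k)(u,q,v,p)=(Zk)(v,p,u,q).
\end{equation}
The exchange $(u,q)\leftrightarrow(v,p)$ turns the right hand side of \eqref{wybe} into its left hand side, and the claim is proved.
\end{proof}

\subsection{The IRF weight function}
We can now prove the main result of \cite{K16}.

\begin{proposition}\label{p4}
Suppose that a bi-character $\chi\colon A^2\to\T$ satisfies
\begin{equation}\label{chi}
\chi(s,t)\chi(t,s)=\fourier{s}{t},
\end{equation}
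and set $\mfun(s,t,z)\equiv\chi(s,t)\check{\mathrm{w}}_z(s,t)$. Then, for all $b\in B$ and $z\in A$,
\begin{equation}\label{gauge}
\mfun(s,t+b,z)=\chi(s,b)\mfun(s,t,z),\qquad
\mfun(s+b,t,z)=\bar\chi(t,b)\mfun(s,t,z),
\end{equation}
and, for all $x,y\in A$,
\begin{multline}\label{irf}
\int_{A/B}\mfun(p,u-t,x)\mfun(t,v-p,x+y)\mfun(v,t-q,y)\dd t\\
=\int_{A/B}\mfun(u,s-p,y)\mfun(s,u-q,x+y)\mfun(q,v-s,x)\dd s.
\end{multline}
\end{proposition}
\begin{proof}
Relations \eqref{gauge} follow from \eqref{quasi} and \eqref{chi}. By Propositions~\ref{p2} and~\ref{p3}, equality \eqref{wybe} holds for $(f,g,h)=(\w_x,\w_{x+y},\w_y)$. By \eqref{chi},
\begin{equation}
\chi(u,s-p)\chi(s,u-q)\chi(q,v-s)=\frac{\fourier{v}{q}\fourier{u-q}{s}}{\chi(u,p)\chi(v,q)}.
\end{equation}
So, for any regularization, the right hand side of \eqref{irf} is that of \eqref{wybe} divided by $\chi(u,p)\chi(v,q)$. The exchange $(u,q)\leftrightarrow(v,p)$ preserves this factor and swaps the two sides in both equalities. Hence \eqref{irf} is \eqref{wybe} divided by $\chi(u,p)\chi(v,q)$.
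\end{proof}

Equality \eqref{irf} is the Yang--Baxter relation of the IRF model of \cite{K16}, in which a face with consecutive spins $\sigma_1,\dots,\sigma_4$ and spectral parameter $z$ has the weight $\mfun(\sigma_1-\sigma_3,\sigma_4-\sigma_2,z)$. Relations \eqref{gauge} express the gauge symmetry of that model: translating any one spin by an element of $B$ changes the weight only by a phase.

\section{Examples}\label{sec4}
In the examples of \cite{K16}, the Weil transforms are made to converge by allowing complex arguments. We check in two cases that a complex shift of the spectral parameter is a regularization in the above sense.

\subsection{The group $\R$}
Take $\gauss{s}=e^{\pi\imi s^2}$, $B=\Z$, $\chi(s,t)=e^{\pi\imi st}$ and $\phi=\Phi_{\mathsf b}$ with $\mathsf b>0$. In a narrow strip around the real axis, $\Phi_{\mathsf b}(s)$ is holomorphic, has no zeros, and tends to $1$ uniformly as $\operatorname{Re}s\to-\infty$. By the inversion relation, the weight \eqref{weight} is even in $s$. Hence, for fixed $x\in\R$,
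\begin{equation}
\w_{x-\imi\epsilon}(s)=O\bigl(e^{-2\pi\epsilon|\operatorname{Re}s|}\bigr)
\end{equation}
in a narrower strip, uniformly for small $\epsilon>0$. By the Cauchy estimates these functions lie in $\cS(\R)$, and they regularize $\w_x$ as $\epsilon\to0$.

\subsection{The group $\T\times\Z$}
Take $\gauss{(\xi,n)}=\xi^n$, $B=\{1\}\times\Z$, $\chi((\xi,n),(\eta,l))=\eta^n$, and the tropical quantum dilogarithm $\phi(\xi,n)=\xi^{\max(n,0)}$ of \cite{K16}. Formula \eqref{weight} gives
\begin{equation}
\w_{(z,m)}(\xi,n)=\xi^{(|n-m|-|n+m|)/2}\,z^{-\max(|n|,|m|)}.
\end{equation}
Replacing $z\in\T$ by $e^{\epsilon}z$ with $\epsilon>0$ produces functions in $\cS(\T\times\Z)$ bounded by $1$, and they regularize $\w_{(z,m)}$ as $\epsilon\to0$.

\end{document}
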